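\documentclass[a4paper,10pt,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\di}{\mathop{}\!\mathrm{d}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\title{\large\bf A short proof of the reverse H\"older inequality for first Dirichlet eigenfunctions on $\RCD(K,N)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

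\begin{document}
\maketitle

\begin{abstract}
Gunes and Mondino proved a sharp and rigid reverse H\"older inequality for first Dirichlet eigenfunctions on $\RCD(K,N)$ spaces with $K>0$. We give a short direct proof. Differentiating one Wronskian shows that the quotient of the model eigenfunction by the rearranged eigenfunction is monotone, and this replaces the contradiction arguments of Chiti's comparison theorem. The same computation gives the rigidity. It also gives a stability estimate with the optimal exponent, for any single pair of norms.
\end{abstract}

\section{Introduction}

This note gives a simpler proof of the main theorem of \cite{GM}. That theorem bounds a higher Lebesgue norm of a first Dirichlet eigenfunction by a lower one, on an $\RCD(K,N)$ space with $K>0$ and $N\in(1,\infty)$. After rescaling the distance and the measure we may take $K=N-1$ and unit total mass. Throughout, then, $(X,\sfd,\meas)$ is an $\RCD(N-1,N)$ space and $\meas$ is a probability measure with full support.

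Let $\Omega\subset X$ be open, with $\meas(\Omega)=v\in(0,1)$. Let $\lambda=\lambda_X(\Omega)$ be its first Dirichlet eigenvalue. A first eigenfunction is a non-zero $u\in W^{1,2}_0(\Omega)$ such that
\begin{equation}\label{eq:weak}
\int_X\langle\nabla u,\nabla\varphi\rangle\di\meas=\lambda\int_X u\varphi\di\meas
\qquad\text{for all }\varphi\in W^{1,2}_0(\Omega).
\end{equation}

The model space is the interval $[0,\pi]$ with the probability measure
\[
\meas_N=\rho(x)\di x,\qquad \rho(x)=\frac{\sin^{N-1}x}{\int_0^\pi\sin^{N-1}t\di t}.
\]
Define $r(s)$ by $\meas_N([0,r(s)])=s$. For $\alpha\in(0,1)$, the first eigenvalue of the model interval of measure $\alpha$ is
\[
\lambda_{N-1,N,\alpha}=\min\left\{\frac{\int_0^{r(\alpha)}|y'|^2\di\meas_N}{\int_0^{r(\alpha)}y^2\di\meas_N}\ :\ y\not\equiv0\text{ Lipschitz on }[0,r(\alpha)],\ y(r(\alpha))=0\right\}.
\]

\subsection{Main Theorems}

As in \cite{GM}, let $\alpha\in(0,v]$ be such that $\lambda_{N-1,N,\alpha}=\lambda$, and let $z\geq0$ be a minimizer in the last display. (Such an $\alpha$ exists by \cite{MS}. It is part of the data of the theorems, and \cite{MS} plays no role in the proofs.) The number $\alpha$, and $z$ up to a constant factor, depend only on $N$ and $\lambda$. For $p\in(0,\infty]$, the symbols $\|u\|_p$ and $\|z\|_p$ refer to $L^p(\Omega,\meas)$ and $L^p([0,r(\alpha)],\meas_N)$ respectively.

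The first statement is the main theorem of \cite{GM}. Both sides are invariant under scaling of $u$ and $z$, so the normalization $\|u\|_p=\|z\|_p$ made there can be omitted.

\begin{theorem}[Reverse H\"older inequality and rigidity]\label{thm:main}
Let $X,\Omega,u,\alpha,z$ be as above. For all $0<p\leq q<\infty$,
\begin{equation}\label{eq:main}
\frac{\|u\|_q}{\|u\|_p}\leq\frac{\|z\|_q}{\|z\|_p}.
\end{equation}
If equality holds for some $q>p$, then $(X,\sfd,\meas)$ is isomorphic to a spherical suspension.
\end{theorem}

The method also gives a stronger form of the stability theorem of \cite{GM}.

\begin{theorem}[Linear stability]\label{thm:stab}
In the same setting, let $0<p<q\leq\infty$ and put
\[
\delta_{p,q}:=\frac{\|z\|_q}{\|z\|_p}-\frac{\|u\|_q}{\|u\|_p}.
\]
There is a constant $C=C(N,\lambda,p,q)>0$ such that
\begin{equation}\label{eq:stab}
(\pi-\diam X)^N\leq C\,\delta_{p,q}.
\end{equation}
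Moreover, for every $\varepsilon>0$ there is $\delta=\delta(N,\lambda,p,q,\varepsilon)>0$ with the following property: if $\delta_{p,q}\leq\delta$, then $X$ is at measured Gromov--Hausdorff distance less than $\varepsilon$ from a spherical suspension.
\end{theorem}

In \cite{GM} it is assumed that $\delta_{1,q}<\delta$ for an unbounded set of exponents $q$, with $\delta$ small, and the conclusion is $(\pi-\diam X)^N\leq C\sqrt\delta$. That assumption implies $\delta_{1,\infty}\leq\delta$, so Theorem \ref{thm:stab} contains this result, with $\delta$ in place of $\sqrt\delta$.

\subsubsection*{Related literature}

The inequality goes back to Payne and Rayner \cite{PR} for planar domains and $(p,q)=(1,2)$. Kohler-Jobin \cite{KJ} treated higher dimensions, and Chiti \cite{Chiti} all exponents. Later versions cover:
\begin{itemize}
\item domains in the hemisphere \cite{AB} and in hyperbolic space \cite{BL};
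\item manifolds with positive \cite{GHM,CLM} or non-negative \cite{CL} Ricci curvature;
\item $\RCD(K,N)$ spaces, for the Laplacian \cite{GM} and for the $p$-Laplacian \cite{Wu}.
\end{itemize}
Stability in Euclidean space was studied recently in \cite{Amato}.

The usual proof, due to Chiti, shows that the rearrangement of $u$ crosses $z$ only once. It argues twice by contradiction, each time splicing pieces of the two functions into a competitor for the Rayleigh quotient. This is the route taken in \cite{GM}, and it is still the one presented in \cite[Section 2]{Amato}. The proof in \cite{GM} also relies on the equality case of the Faber--Krahn inequality, the strict positivity of $u$, the simplicity of the model eigenvalue, the Hardy--Littlewood--P\'olya majorization theorem, and a theorem that recovers a distribution function from its $L^p$ norms.

None of these is needed here. Theorem \ref{thm:main} is derived from the L\'evy--Gromov inequality and the maximal diameter theorem, by way of the monotonicity of a quotient (Theorem \ref{thm:chiti}). I am not aware of an earlier statement of this monotonicity, but the tools used around it are known:
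\begin{itemize}
\item Lemma \ref{lem:talenti} is Talenti's differential inequality \cite{Ta76}, established on $\RCD$ spaces in \cite{MV}. We reprove it by the truncation classically used to show that rearrangements are absolutely continuous, see \cite{Ta94}.
\item The Wronskian is the one from Sturm's comparison theorem. Working with the primitive of the rearrangement is also standard, see for instance \cite{AFT}.
\item Lemma \ref{lem:ratio} is an integral form of a result of Marshall, Olkin and Proschan \cite{MOP}. The tangent line inequality in its proof is used for the same purpose in \cite{Amato}.
\item Obtaining rigidity from a diameter-improved isoperimetric inequality is the strategy of \cite{CM17}. The improvement of B\'erard, Besson and Gallot \cite{BBG} was already used for stability in \cite{GM}.
\end{itemize}

\section{Preliminaries}

\subsection{Sobolev functions and perimeter}

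We refer to \cite{AGS,Gigli} for $\RCD$ spaces and their Sobolev calculus, and to \cite{Miranda} for the perimeter $\Per$. We write $|\nabla w|$ for the minimal weak upper gradient of $w$. The space $W^{1,2}_0(\Omega)$ is the closure in $W^{1,2}(X)$ of the Lipschitz functions with compact support in $\Omega$, so its elements vanish a.e.\ outside $\Omega$.

Two standard facts will be used. The first is the chain rule. If $w\in W^{1,2}_0(\Omega)$ and $\psi:\R\to\R$ is piecewise affine with $\psi(0)=0$, then $\psi(w)\in W_0^{1,2}(\Omega)$ and $\nabla\psi(w)=\psi'(w)\nabla w$ a.e., where both sides vanish a.e.\ on each level set of $w$. The second is the coarea inequality (\cite{Miranda}, \cite[Proposition 3.7]{MV}): for $0\leq w\in W^{1,2}_0(\Omega)$,
\begin{equation}\label{eq:coarea}
\int_0^\infty\Per(\{w>t\})\di t\leq\int_X|\nabla w|\di\meas .
\end{equation}

\subsection{Isoperimetry and diameter}

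The space $X$ is compact, and $D:=\diam X$ lies in $(0,\pi]$. Set
\[
\cI(s):=\rho(r(s)),\qquad
\theta:=\left(\frac{\int_0^{D/2}\cos^{N-1}t\di t}{\int_0^{\pi/2}\cos^{N-1}t\di t}\right)^{2/N}\in(0,1].
\]
The function $\cI$ is the isoperimetric profile of the model space; it is continuous and positive on $(0,1)$. Note that $\theta=1$ exactly when $D=\pi$.

\begin{theorem}[L\'evy--Gromov inequality, in the form of B\'erard--Besson--Gallot]\label{thm:LG}
Every Borel set $E\subset X$ satisfies $\Per(E)\geq\theta^{-1/2}\,\cI(\meas(E))$.
\end{theorem}

Indeed, \cite[Theorem 1.1]{CM18} bounds $\Per(E)$ from below by the model profile for diameter $D$, and \cite[Lemma 3.1]{CMS} bounds that profile from below by $\theta^{-1/2}\cI$.

\begin{theorem}[Maximal diameter, {\cite[Theorem 1.4]{Ket}}]\label{thm:Ket}
An $\RCD(N-1,N)$ space of diameter $\pi$ is isomorphic to a spherical suspension, that is, to a warped product $[0,\pi]\times_{\sin}^{N-1}Y$.
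\end{theorem}

\subsection{Rearrangement and the model eigenfunction}

Let $\mu(t):=\meas(\{|u|>t\})$ for $t\geq0$. The decreasing rearrangement of $u$ and its primitive are
\[
f(s):=\min\{t\geq0:\mu(t)\leq s\},\qquad F(s):=\int_0^sf,\qquad s\in(0,1).
\]
The function $f$ is non-increasing, and by definition
\begin{equation}\label{eq:inverse}
f(s)>t\iff\mu(t)>s .
\end{equation}
Hence $f$ and $|u|$ have the same distribution. In particular $\|f\|_{L^p(0,1)}=\|u\|_p$ for all $p$. Since $u\not\equiv0$, we have $F>0$ on $(0,1)$, and since $u\in L^1$, we have $F(0^+)=0$.

On the model side, the Euler--Lagrange equation of $z$ reads $-\rho(x)z'(x)=\lambda\int_0^xz\di\meas_N$. So $z$ is bounded, strictly decreasing, and positive on $[0,r(\alpha))$. Put
\[
g(s):=z(r(s))\ \text{ on }[0,\alpha],\qquad g:=0\ \text{ on }(\alpha,1),\qquad G(s):=\int_0^sg .
\]
Then $\|g\|_{L^p(0,1)}=\|z\|_p$ for all $p$. As $r'=1/\cI$, the equation becomes
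\begin{equation}\label{eq:model}
-g'=\frac{\lambda G}{\cI^2}\qquad\text{on }(0,\alpha).
\end{equation}

\section{Proofs of the results}

We first show that $f$ satisfies a one-sided version of \eqref{eq:model}.

\begin{lemma}\label{lem:talenti}
The function $f$ is locally Lipschitz on $(0,1)$, and
\begin{equation}\label{eq:talenti}
-f'\leq\theta\,\frac{\lambda F}{\cI^2}\qquad\text{a.e.\ on }(0,1).
\end{equation}
\end{lemma}

\begin{proof}
Let $0<s<\sigma<1$ and suppose that $a:=f(\sigma)<b:=f(s)$. By \eqref{eq:inverse}, $s<\mu(t)\leq\sigma$ for all $t\in[a,b)$. So the set $\{a<|u|<b\}$ has measure at most $\sigma-s$. The gradient of the truncation
\[
w:=\min\{(|u|-a)^+,\,b-a\}
\]
vanishes a.e.\ outside this set. Testing \eqref{eq:weak} with $\sgn(u)\,w$ gives
\[
\int_X|\nabla w|^2\di\meas=\lambda\int_X|u|\,w\di\meas
\leq\lambda(b-a)\int_{\{|u|>a\}}|u|\di\meas\leq\lambda(b-a)F(\sigma).
\]
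By Theorem \ref{thm:LG}, \eqref{eq:coarea} and the Cauchy--Schwarz inequality,
\[
\theta^{-1/2}(b-a)\min_{[s,\sigma]}\cI\leq\int_a^b\Per(\{|u|>t\})\di t\leq\int_X|\nabla w|\di\meas
\leq\big((\sigma-s)\,\lambda(b-a)F(\sigma)\big)^{1/2}.
\]
Squaring, we obtain
\[
0\leq\frac{f(s)-f(\sigma)}{\sigma-s}\leq\theta\,\frac{\lambda F(\sigma)}{\min_{[s,\sigma]}\cI^2},
\]
which is also true when $f(s)=f(\sigma)$. Both claims follow.
\end{proof}

The next result takes the place of Chiti's comparison theorem.

\begin{theorem}[Monotonicity of the quotient]\label{thm:chiti}
On $(0,\alpha)$, the function $f$ is positive and $g^\theta/f$ is non-increasing.
\end{theorem}

\begin{proof}
The Wronskian $W:=fG-gF$ is locally Lipschitz on $(0,\alpha)$. By \eqref{eq:model} and \eqref{eq:talenti},
\[
W'=f'G-g'F\geq(1-\theta)\frac{\lambda FG}{\cI^2}\geq0\qquad\text{a.e.}
\]
Also $W\geq-gF$, which tends to $0$ as $s\downarrow0$. Hence $W\geq0$, that is, $fG\geq gF>0$. Thus $f>0$ and $F/f\leq G/g$. Using \eqref{eq:talenti} and \eqref{eq:model} once more,
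\[
-\frac{f'}{f}\leq\frac{\theta\lambda}{\cI^2}\,\frac Ff\leq\frac{\theta\lambda}{\cI^2}\,\frac Gg=-\theta\,\frac{g'}{g}\qquad\text{a.e.}
\]
So the locally Lipschitz function $\log(g^\theta/f)$ is non-increasing.
\end{proof}

A monotone quotient gives a comparison of norms. In the following lemma all norms are taken on $(0,1)$.

\begin{lemma}\label{lem:ratio}
Let $h$ be bounded, positive on $(0,\alpha)$ and zero on $[\alpha,1)$, with $h/f$ non-increasing on $(0,\alpha)$. Then $f$ is bounded, and for $0<p<q<\infty$,
\[
\frac{\|f\|_q}{\|f\|_p}\leq\frac{\|h\|_q}{\|h\|_p}.
\]
Equality holds only if $h$ is a.e.\ a constant multiple of $f$.
\end{lemma}

\begin{proof}
Both $f/h$ and $h$ are bounded near $0$, so the non-increasing function $f$ is bounded. Scale $h$ so that $\int h^p=\int f^p$. Since $h/f$ is non-increasing, there is then $s_0\in(0,\alpha]$ such that $h\geq f$ on $(0,s_0)$ and $h\leq f$ on $(s_0,1)$. With $c:=f(s_0)$, we also have $f\geq c$ on $(0,s_0)$ and $f\leq c$ on $(s_0,1)$. By the convexity of $t\mapsto t^{q/p}$ and these sign conditions,
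\[
h^q-f^q\ \geq\ \frac qp\,f^{q-p}\,(h^p-f^p)\ \geq\ \frac qp\,c^{q-p}\,(h^p-f^p).
\]
The first inequality is strict wherever $h\neq f$, and the right-hand side has integral zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The case $q=p$ is trivial, so let $q>p$. By Theorem \ref{thm:chiti}, the function $g/f=g^{1-\theta}\cdot(g^\theta/f)$ is non-increasing on $(0,\alpha)$. Lemma \ref{lem:ratio} with $h=g$ gives \eqref{eq:main}.

If $\theta<1$, then $g/f$ is strictly decreasing, because $g$ is, and so \eqref{eq:main} is strict. Equality therefore forces $\theta=1$, that is, $D=\pi$. By Theorem \ref{thm:Ket}, $X$ is then a spherical suspension.
\end{proof}

\begin{remark}
For the inequality \eqref{eq:main} alone one can replace $\theta$ by $1$ throughout, so that only the plain L\'evy--Gromov inequality is used. Neither the sign of $u$ nor the minimality of $\lambda$ entered the proof. It applies to every Dirichlet eigenfunction whose eigenvalue equals $\lambda_{N-1,N,\alpha}$ for some $\alpha\in(0,1)$.
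\end{remark}

For stability we apply Lemma \ref{lem:ratio} to $g^\theta$ instead of $g$.

\begin{proof}[Proof of Theorem \ref{thm:stab}]
For $t>0$ let $R(t):=\|g^t\|_q/\|g^t\|_p$. Theorem \ref{thm:chiti} and Lemma \ref{lem:ratio} give $\|u\|_q/\|u\|_p\leq R(\theta)$; for $q=\infty$ this follows by passing to the limit. Hence
\[
\delta_{p,q}\geq R(1)-R(\theta).
\]

The function $\Lambda(t):=\log\int_0^\alpha g^t$ is smooth on $(0,\infty)$. Its first two derivatives are the mean and the variance of $\log g$ under the probability density proportional to $g^t$. Since $g$ is strictly decreasing, $\Lambda'<\log g(0)$ and $\Lambda''>0$. Setting $\Lambda'(\infty):=\log g(0)$, we find for finite and infinite $q$ alike that
\[
(\log R)'(t)=\Lambda'(qt)-\Lambda'(pt)>0.
\]
Thus $R$ is increasing, and $\gamma:=\frac12\min_{[1/2,1]}R'$ is a positive number depending only on $N,\lambda,p,q$. It follows that
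\[
\delta_{p,q}\geq R(1)-R\big(\tfrac{1+\theta}2\big)\geq\gamma\,(1-\theta).
\]

Let $\tau:=1-D/\pi$. Since $\sin(\tau t)\geq\tau\sin t$ on $[0,\pi/2]$,
\[
1-\theta^{N/2}=\frac{\int_0^{\tau\pi/2}\sin^{N-1}t\di t}{\int_0^{\pi/2}\sin^{N-1}t\di t}\geq\tau^N .
\]
Therefore $\theta\leq(1-\tau^N)^{1/N}\leq1-\tau^N/N$. This proves \eqref{eq:stab} with $C=N\pi^N/\gamma$.

Suppose the last assertion fails for some $\varepsilon$. By \eqref{eq:stab}, there are $\RCD(N-1,N)$ spaces with diameters tending to $\pi$, each at distance at least $\varepsilon$ from every spherical suspension. The class of $\RCD(N-1,N)$ spaces of unit mass is compact for measured Gromov--Hausdorff convergence (see \cite{GMS}). So a subsequence converges to an $\RCD(N-1,N)$ space of diameter $\pi$, which is a spherical suspension by Theorem \ref{thm:Ket}. This is a contradiction.
\end{proof}

\begin{remark}
The exponent $N$ in \eqref{eq:stab} cannot be lowered. Fix $\alpha$, take $D\in(r(\alpha),\pi)$, and put $\eta:=\meas_N([D,\pi])$. The interval $X=[0,D]$ with the measure $\meas_N/(1-\eta)$ is an $\RCD(N-1,N)$ space. On $\Omega=[0,r(\alpha))$ the first eigenfunction is $u=z$, and the eigenvalue does not depend on $D$. As $D\to\pi$,
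\[
\delta_{p,q}=\big(1-(1-\eta)^{1/p-1/q}\big)\frac{\|z\|_q}{\|z\|_p}=O\big((\pi-D)^N\big).
\]
\end{remark}

\end{document}
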